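\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sgn}{sgn}

\title[Projection inequalities for zonoids]{Projection Inequalities for Zonoids:\\ Growth of the Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch proved that the zonotope volume polynomials of degree $n$ in $m$ variables are all Rayleigh exactly when $d=\min\{n,m-n\}\leq3$. Beyond this threshold, adding one zonotope to another can decrease the ratio of the volume to the volume of a hyperplane projection. We show that the largest possible factor of decrease lies between $c\sqrt d$ and $Cd/\log d$.

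The lower bound implies that the weak and strong projection conjectures and the Dembo--Cover--Thomas conjecture are false for zonoids even up to an absolute constant. The upper bound shows that zonoids nevertheless behave asymptotically better than general convex bodies, for which the factor is linear in the dimension. For zonoids symmetric about the hyperplane of projection we find the exact order, which is $\sqrt n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper measures how far the volume of zonoids is from being log-submodular. The inequality in question,
\begin{equation}\label{eq:PR}
 |A|\,|A+B+C|\leq |A+B|\,|A+C|,
\end{equation}
is a geometric form of the Pl\"unnecke--Ruzsa inequality. Bobkov and Madiman~\cite{BM} proved it for convex bodies in $\R^n$ with an extra factor depending on $n$, and Fradelizi, Madiman and Zvavitch~\cite{FMZ} conjectured that no factor is needed for zonoids. This is true for $n\leq3$~\cite{FMMZ}. It was disproved for $n\geq4$ by Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch~\cite{FHMNWZ} and, independently, by Skorupinski~\cite{S}. Related inequalities for coordinate projections and for $L_p$-sums are treated in~\cite{ADS,FMNZ}.

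We use the notation of~\cite{FHMNWZ}. Zonotopes are finite Minkowski sums of segments, and zonoids are their Hausdorff limits. The volume of $K\subset\R^n$ is $|K|$, its $k$-dimensional volume is $|K|_k$, and $P_E$ is the orthogonal projection onto $E$. Logarithms are natural unless a base is shown. For $u\in\s^{n-1}$ and a full-dimensional convex body $K$, put
\[
 \ell_u(K)=\frac{|K|}{|P_{u^\perp}K|_{n-1}}.
\]
This is the mean length of the chords of $K$ parallel to $u$. We set $\ell_u(K)=0$ if $|K|=0$.

\subsection{Log-submodularity beyond the threshold}
If $A$ is full-dimensional and $C=[0,tu]$ with $t>0$, then
\[
 \frac{|A|\,|A+B+C|}{|A+B|\,|A+C|}=\frac{1+t/\ell_u(A+B)}{1+t/\ell_u(A)}.
\]
Hence, for $\kappa\geq1$, inequality \eqref{eq:PR} holds up to the factor $\kappa$ for all segments $C$ parallel to $u$ if and only if
\begin{equation}\label{eq:weak}
 \ell_u(A)\leq\kappa\,\ell_u(A+B).
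\end{equation}
The validity of \eqref{eq:weak} with $\kappa=1$ for all zonoids is the weak projection conjecture. It is equivalent to the validity of \eqref{eq:PR} for all zonoids~\cite{FMMZ}.

\begin{definition}
For $m>n$, let $\kappa(n,m)$ be the least $\kappa$ such that \eqref{eq:weak} holds for all $u\in\s^{n-1}$ and all zonotopes
\[
 A=\sum_{i=1}^{m-1}x_i[0,v_i],\qquad B=\sum_{i=1}^{m-1}y_i[0,v_i],
 \qquad v_i\in\R^n,\quad x_i,y_i\geq0 .
\]
\end{definition}

The volume polynomial of the vectors $v_1,\dots,v_{m-1},u$ has degree $n$ and codegree $m-n$. It is shown in~\cite{FHMNWZ} that $\kappa(n,m)=1$ precisely when all such polynomials are Rayleigh, and the main theorem of that paper reads
\[
 \kappa(n,m)=1\quad\Longleftrightarrow\quad\min\{n,m-n\}\leq3
\]
(see also~\cite{ADS}). The violations found in~\cite{FHMNWZ,S} are small, the largest reported ratio being $28/27$. They are carried to higher dimensions by multiplying by a cube, which leaves the ratio unchanged. This leaves open the possibility that \eqref{eq:weak} holds for zonoids with an absolute constant. In the other direction, the upper bounds known to us are those valid for all convex bodies, which are linear in $n$. Our main result improves the order of magnitude on both sides.

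\begin{theorem}\label{thm:main}
Let $d=\min\{n,m-n\}\geq2$. Then
\[
 \frac{\sqrt d}{4000}\leq\kappa(n,m)\leq\frac{5d}{\log d}.
\]
\end{theorem}

\begin{remark}\label{rem:convex}
For general convex bodies the best constant in \eqref{eq:weak} lies between $n/4$ and $n$. Indeed, the length of the longest chord parallel to $u$ is monotone under inclusion and lies between $\ell_u$ and $n\ell_u$. For the lower bound, write $n=1+k+b$ with $|k-b|\leq1$, let $u$ be the first coordinate vector, and take
\[
 A=\{(t,y,z)\in\R\times\R^k\times\R^b:\ \|y\|+\max(|t|,\|z\|)\leq1\}.
\]
Then $\ell_u(A)=2(b+1)/n$, while $\ell_u(A+B)\to2/(k+1)$ as $B$ runs through larger and larger cubes in the factor $\R^b$. Compare the sharp local Loomis--Whitney inequalities of~\cite{AAGJV}.
\end{remark}

\subsection{The strong projection inequality}
The strong projection conjecture \cite{DCT,FMMZ} asserted that $\ell_u$ is superadditive on zonoids. It was disproved for $n\geq3$ in~\cite{FHMNWZ}. We derive the upper bound in Theorem~\ref{thm:main} from the following substitute, in which the number of summands is arbitrary.

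\begin{theorem}\label{thm:upper}
Let $n\geq2$ and $u\in\s^{n-1}$. For all zonoids $A_1,\dots,A_r\subset\R^n$,
\[
 \sum_{i=1}^r\ell_u(A_i)\leq\frac{5n}{\log n}\,\ell_u(A_1+\dots+A_r).
\]
\end{theorem}

By Remark~\ref{rem:convex}, this is false for convex bodies when $n$ is large. For zonoids symmetric about $u^\perp$, the next theorem gives the exact order of the optimal constant in both the weak and the strong inequality.

\begin{theorem}\label{thm:sym}
Let $n\geq2$ and $u\in\s^{n-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A_1,\dots,A_r$ are zonoids symmetric about $u^\perp$ and $B$ is any zonoid, then
\[
 \sum_{i=1}^r\ell_u(A_i)\leq\sqrt{2n}\;\ell_u(A_1+\dots+A_r+B).
\]
\item There are full-dimensional zonotopes $A,B\subset\R^n$, both symmetric about $u^\perp$, such that
\[
 \ell_u(A)>\frac{\sqrt n}{2000}\,\ell_u(A+B).
\]
\end{enumerate}
\end{theorem}

The bodies in Remark~\ref{rem:convex} have the same symmetry, so (i) is also special to zonoids.

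\subsection{The Dembo--Cover--Thomas conjecture}
Dembo, Cover and Thomas~\cite{DCT} asked whether the ratio of volume to surface area is superadditive. The answer is negative for convex bodies~\cite{FGM} and for zonoids~\cite{FHMNWZ,S}. For zonoids it remains negative if any absolute constant is allowed.

\begin{cor}\label{cor:DCT}
Let $n\geq2$. All full-dimensional zonoids $A,B\subset\R^n$ satisfy
\[
 \frac{|A+B|}{|\partial(A+B)|_{n-1}}\geq\frac{\log n}{10n}
 \left(\frac{|A|}{|\partial A|_{n-1}}+\frac{|B|}{|\partial B|_{n-1}}\right),
\]
and some full-dimensional zonotopes $A,B\subset\R^n$ satisfy
\[
 \frac{|A+B|}{|\partial(A+B)|_{n-1}}<\frac{2000}{\sqrt n}\,\frac{|A|}{|\partial A|_{n-1}}.
\]
\end{cor}

These results concern orders of growth, and the numerical constants have not been optimized. Without the symmetry assumption we do not close the gap between $\sqrt n$ and $n/\log n$.

To prove Theorem~\ref{thm:upper} we start from Cramer's rule, which together with the triangle inequality gives the factor $n$. The signed square roots of the maximal minors of a matrix form an antisymmetric tensor whose squared Euclidean norm is the volume of the zonotope. Antisymmetry forces cancellation in Cramer's rule, and summing this cancellation over all scales saves a logarithm.

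For the lower bounds we use zonotopes generated by vectors $(\pm1,w_j)$. Their mean chord is governed by the linear dependences among the $w_j$. It is long if a typical dependence is dominated by one coefficient, and it is shorter by a factor of order $\sqrt n$ if the coefficients are evenly spread. We build a configuration of the first kind from a graph with few short cycles and show that a random projection turns it into one of the second kind. Adding a large cube in the kernel has the same effect on $\ell_u$ as projecting.

Section~\ref{sec:upper} contains the upper bounds in the three theorems. Section~\ref{sec:lower} contains the construction, the lower bounds and the proof of Corollary~\ref{cor:DCT}.

\section{Projection inequalities valid in every dimension}\label{sec:upper}

For a set $S$ of indices, $v_S$ denotes the list $(v_j)_{j\in S}$ in increasing order, and
\[
 \sgn(j,S)=(-1)^{\#\{s\in S:\,s<j\}}.
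\]
A zonotope $Z=\sum_j[0,v_j]\subset\R^n$ satisfies (see~\cite[Section~5.3]{Schneider})
\begin{equation}\label{eq:vol}
 |Z|=\sum_{\#S=n}|\det v_S|,\qquad
 |P_{u^\perp}Z|_{n-1}=\sum_{\#T=n-1}|\det(u,v_T)|.
\end{equation}

\subsection{Signed square roots}
The first lemma is standard. It is the algebraic form of the Pauli exclusion principle.

\begin{lemma}\label{lem:pauli}
Let $c\in\C^N$, and let $\psi=(\psi_I)$ be a complex vector indexed by the $k$-subsets of $[N]$, with $\|\psi\|_2=1$. Then both
\[
 \sum_{\#S=k+1}\Bigl|\sum_{j\in S}\sgn(j,S)\,c_j\psi_{S\setminus j}\Bigr|^2
 \quad\text{and}\quad
 \sum_{\#T=k-1}\Bigl|\sum_{j\notin T}\sgn(j,T)\,c_j\psi_{T\cup j}\Bigr|^2
\]
are at most $\|c\|_2^2$.
\end{lemma}

\begin{proof}
We may take $\|c\|_2=1$ and regard $\psi$ as an element of $\bigwedge^k\C^N$. Complete $c$ to an orthonormal basis. The operator $c\wedge\cdot$ kills some vectors of the induced orthonormal basis of the exterior algebra and sends the others to distinct basis vectors, so its norm is at most one. The first sum is $\|c\wedge\psi\|_2^2$. The second is the squared norm of the image of $\psi$ under the adjoint of $\bar c\wedge\cdot$.
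\end{proof}

For $\tau\in\R$ define $\phi_\tau:\R\to\C$ by
\[
 \phi_\tau(x)=\sgn(x)\,|x|^{1/2+\mathrm i\tau},\qquad\phi_\tau(0)=0.
\]
This function is odd and multiplicative, and $|\phi_\tau(x)|^2=|x|$.

\begin{lemma}\label{lem:scales}
Let $\zeta$ be a random vector in $\R^N$ which takes finitely many values and always satisfies $\sum_j\zeta_j=1$. Put $\Phi(\tau)=\sum_j\phi_\tau(\zeta_j)$. Suppose that $\Lambda,R>0$ and that, for all $\tau\in\R$,
\begin{equation}\label{eq:three}
 \E\|\zeta\|_1\leq\Lambda,\qquad
 \E|\Phi(\tau)|^2\leq\Lambda,\qquad
 |\E\Phi(\tau)|^2\leq\frac1R.
\end{equation}
Then $\Lambda\geq1$ and $\log R\leq2+3\Lambda$.
\end{lemma}

\begin{proof}
Since $\|\zeta\|_1\geq1$, we have $\Lambda\geq1$. For the second assertion assume $R>1$. The Cauchy probability measure $d\nu(\tau)=\frac{2\,d\tau}{\pi(1+4\tau^2)}$ has Fourier transform $e^{-|x|/2}$. Thus, for $a,b>0$,
\[
 \min(a,b)=\sqrt{ab}\,e^{-|\log(a/b)|/2}=\int\phi_\tau(a)\overline{\phi_\tau(b)}\,d\nu(\tau).
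\]
Expanding the squares, we find that for finitely many real numbers $c_i,x_i$,
\begin{equation}\label{eq:plancherel}
 \int_0^\infty\Bigl(\sum_ic_i\sgn(x_i)\mathbf 1_{\{|x_i|>t\}}\Bigr)^2dt
 =\int\Bigl|\sum_ic_i\phi_\tau(x_i)\Bigr|^2d\nu(\tau).
\end{equation}
Consider the random functions on $(0,\infty)$
\[
 g(t)=\sum_j\sgn(\zeta_j)\mathbf 1_{\{|\zeta_j|>t\}},\qquad
 F(t)=1-\int_0^tg(s)\,ds .
\]
Formula \eqref{eq:plancherel} applies to $g$ and to $\E g$. By \eqref{eq:three}, it gives $\E\|g\|_2^2\leq\Lambda$ and $\|\E g\|_2^2\leq1/R$, the norms being those of $L_2(0,\infty)$. The Cauchy--Schwarz inequality now yields $\E F(t)\geq1-\sqrt{t/R}$, whence
\begin{equation}\label{eq:Flower}
 \E\int_1^RF(t)\,\frac{dt}t\geq\log R-2 .
\end{equation}
Let $\lambda=\|\zeta\|_1\geq1$. For $t\geq\lambda$ we have $F(t)=1-\sum_j\zeta_j=0$, and for all $t$ we have $|F(t)|\leq1+\sqrt t\,\|g\|_2$. Therefore
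\[
 \int_1^\infty|F(t)|\,\frac{dt}t\leq\log\lambda+2\sqrt\lambda\,\|g\|_2\leq2\lambda+\|g\|_2^2 .
\]
The right side has expectation at most $3\Lambda$. Comparing with \eqref{eq:Flower} completes the proof.
\end{proof}

\subsection{A sublinear bound for all zonoids}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that some $A_i$ is full-dimensional. Since $\ell_u$ is nonnegative and is continuous at full-dimensional bodies, we may also assume that
\[
 A_i=\sum_{j\in E_i}[0,v_j],
\]
where $E_1,\dots,E_r$ is a partition of $[N]$. Put $K=A_1+\dots+A_r$ and $R=\sum_i\ell_u(A_i)/\ell_u(K)$.

\emph{Step 1: Cramer's rule.}
Let $S$ range over the $n$-subsets of those $E_i$ for which $A_i$ is full-dimensional. For $S\subset E_i$ put $a_i=|P_{u^\perp}A_i|_{n-1}$ and
\[
 \sigma_S=\frac{\det v_S}{a_i},\qquad
 X_{Sj}=\begin{cases}\sgn(j,S)\det(u,v_{S\setminus j})/a_i,&j\in S,\\0,&j\notin S.\end{cases}
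\]
Let $T$ range over all $(n-1)$-subsets of $[N]$, and put
\[
 \rho_T=\frac{\det(u,v_T)}{|K|},\qquad Y_{Tj}=\frac{\det(v_j,v_T)}{|K|}.
\]
Cramer's rule, which as a polynomial identity also holds for dependent $v_S$, says that $\sigma_Su=\sum_jX_{Sj}v_j$. Applying the functional $\det(\,\cdot\,,v_T)/|K|$, we get
\begin{equation}\label{eq:cramer}
 \sum_jX_{Sj}Y_{Tj}=\sigma_S\rho_T .
\end{equation}
Moreover, \eqref{eq:vol} gives
\begin{equation}\label{eq:l1}
 \sum_{S,T}|\sigma_S\rho_T|=R,\qquad
 \max_j\sum_S|X_{Sj}|\leq1,\qquad
 \sum_{T,j}|Y_{Tj}|=n .
\end{equation}

\emph{Step 2: Operator norms.}
Let $X^\tau,Y^\tau$ be obtained by applying $\phi_\tau$ to each entry of $X,Y$. Apart from zero columns, $X^\tau$ is block diagonal, with one block for each full-dimensional $A_i$. By \eqref{eq:vol}, the numbers
\[
 \psi_I=\phi_\tau\bigl(\det(u,v_I)/a_i\bigr),\qquad I\subset E_i,\quad\#I=n-1,
\]
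form a unit vector. As $\phi_\tau$ is odd, the first bound in Lemma~\ref{lem:pauli} shows that each block has operator norm at most one, and hence so does $X^\tau$. Next, $\det(v_j,v_T)=\sgn(j,T)\det v_{T\cup j}$ for $j\notin T$. The second bound in Lemma~\ref{lem:pauli}, with $\psi_I=\phi_\tau(\det v_I/|K|)$ for $\#I=n$, shows that $Y^\tau$ has operator norm at most one. Its Hilbert--Schmidt norm is $\sqrt n$ by \eqref{eq:l1}. Thus $W^\tau=X^\tau(Y^\tau)^{\mathsf T}$ satisfies
\begin{equation}\label{eq:W}
 \|W^\tau\|_{\mathrm{op}}\leq1,\qquad\sum_{S,T}|W^\tau_{ST}|^2\leq n .
\end{equation}

\emph{Step 3: A random pair of index sets.}
Choose $(S,T)$ with probability $|\sigma_S\rho_T|/R$, and put
\[
 \zeta_j=\frac{X_{Sj}Y_{Tj}}{\sigma_S\rho_T}.
\]
Then $\sum_j\zeta_j=1$ by \eqref{eq:cramer}, and $\E\|\zeta\|_1\leq n/R$ by \eqref{eq:l1}. Multiplicativity gives $\Phi(\tau)=W^\tau_{ST}/\phi_\tau(\sigma_S\rho_T)$. It follows from \eqref{eq:W} that $\E|\Phi(\tau)|^2\leq n/R$ and
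\begin{align*}
 |\E\Phi(\tau)|
 &=\frac1R\Bigl|\sum_{S,T}\overline{\phi_\tau(\sigma_S)}\,W^\tau_{ST}\,\overline{\phi_\tau(\rho_T)}\Bigr|\\
 &\leq\frac1R\Bigl(\sum_S|\sigma_S|\Bigr)^{1/2}\Bigl(\sum_T|\rho_T|\Bigr)^{1/2}=\frac1{\sqrt R}.
\end{align*}
Lemma~\ref{lem:scales} with $\Lambda=n/R$ yields
\begin{equation}\label{eq:Rbound}
 R\leq n,\qquad R(\log R-2)\leq3n .
\end{equation}
Put $x=\log n$ and suppose that $R>5n/x$. The first inequality in \eqref{eq:Rbound} forces $x>5$. Since $\log(x/5)\leq x/5-1$, we obtain
\[
 \log R-2>x-\log(x/5)-2\geq\frac{4x}5-1>\frac{3x}5 .
\]
This contradicts the second inequality in \eqref{eq:Rbound}.
\end{proof}

\begin{remark}
The logarithm in Lemma~\ref{lem:scales} is of the right order. Let $\zeta=(2^i-1,\,1-2^{i-1},\,1-2^{i-1})$ with probability proportional to $2^{-i}$, for $1\leq i\leq h$. The sum defining $\E\Phi(\tau)$ telescopes, and \eqref{eq:three} holds with $R=2^h-1$ and $\Lambda=12h$. An improvement of the order in Theorem~\ref{thm:upper} would therefore need more information than \eqref{eq:three}.
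\end{remark}

\subsection{Passing to the codegree}
We use Gale duality in the same way as~\cite{FHMNWZ}; see also~\cite{ADS}. The required fact is proved in~\cite[Section~2]{FHMNWZ}: if $f(x)=|\sum_{i=1}^mx_i[0,v_i]|$ with $v_i\in\R^n$ and $m>n$, then there are $v_1^*,\dots,v_m^*\in\R^{m-n}$ such that, for positive $x_i$,
\begin{equation}\label{eq:gale}
 \Bigl|\sum_{i=1}^mx_i[0,v_i^*]\Bigr|=x_1\cdots x_m\,f(1/x_1,\dots,1/x_m).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} gives $\kappa(n,m)\leq5n/\log n$ whenever $n\geq2$. It remains to show that $\kappa(n,m)\leq\kappa(m-n,m)$.

Let $v_1,\dots,v_{m-1}$ span $\R^n$ and put $v_m=u$. For $x\in(0,\infty)^{m-1}$ write $Z_x=\sum_{i<m}x_i[0,v_i]$ and $Z^*_x=\sum_{i<m}x_i[0,v^*_i]$. Both sides of \eqref{eq:gale} are affine in the last variable. Comparing their coefficients, we see that $v_m^*\neq0$ and, with $u^*=v_m^*/\|v_m^*\|$,
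\[
 |Z^*_{1/x}|=\frac{|P_{u^\perp}Z_x|_{n-1}}{x_1\cdots x_{m-1}},\qquad
 \|v_m^*\|\,|P_{(u^*)^\perp}Z^*_{1/x}|_{m-n-1}=\frac{|Z_x|}{x_1\cdots x_{m-1}}.
\]
Thus $\ell_{u^*}(Z^*_{1/x})\,\ell_u(Z_x)=\|v^*_m\|$. If $0<x\leq y$ coordinatewise, then $1/y\leq1/x$, and
\[
 \frac{\ell_u(Z_x)}{\ell_u(Z_y)}=\frac{\ell_{u^*}(Z^*_{1/y})}{\ell_{u^*}(Z^*_{1/x})}\leq\kappa(m-n,m).
\]
By continuity the bound extends to all $0\leq x\leq y$ with $|Z_x|>0$.
\end{proof}

\subsection{Zonoids with a hyperplane of symmetry}
Here we use Khinchine's inequality with Szarek's constant~\cite{Szarek}: $\E|\sum_j\varepsilon_ja_j|\geq\|a\|_2/\sqrt2$ for real $a_j$ and independent uniform signs $\varepsilon_j$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(i)}]
Center all the zonoids at the origin and put $A=A_1+\dots+A_r$. Choose finite measures $\mu_A,\mu_B$ on $\s^{n-1}$ such that $A$ has support function $\frac12\int|\langle\cdot,v\rangle|\,d\mu_A(v)$, and similarly for $B$. After averaging $\mu_A$ with its mirror image, we may assume that it is invariant under reflection in $u^\perp$. Put $\mu=\mu_A+\mu_B$. The width of $A$ in the direction $u$ is $\omega=\int|\langle u,v\rangle|\,d\mu_A(v)$. Width is additive and dominates the length of every chord parallel to $u$, so $\omega\geq\sum_i\ell_u(A_i)$.

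Expand $\det(v_1,\dots,v_n)=\sum_jt_j\xi_j$, where $t_j=\langle u,v_j\rangle$ and the cofactor $\xi_j$ depends only on the vectors $P_{u^\perp}v_i$, $i\neq j$. The integral form of \eqref{eq:vol} (see~\cite[Section~5.3]{Schneider}) is
\[
 n!\,|A+B|=\int\Bigl|\sum_jt_j\xi_j\Bigr|\,d\mu^{\otimes n},\qquad
 (n-1)!\,|P_{u^\perp}(A+B)|_{n-1}=\int|\xi_j|\,d\mu^{\otimes(n-1)}.
\]
Write $\mu^{\otimes n}=\sum_{J\subset[n]}\mu_J$, where $\mu_J$ has the factor $\mu_A$ in the positions $J$ and $\mu_B$ in the others. Changing the sign of $t_j$ for $j\in J$ preserves $\mu_J$ and all the cofactors. By symmetry of the signs, Khinchine's inequality and the Cauchy--Schwarz inequality,
\[
 \E\Bigl|\sum_{j\in J}\varepsilon_jt_j\xi_j+\sum_{j\notin J}t_j\xi_j\Bigr|
 \geq\E\Bigl|\sum_{j\in J}\varepsilon_jt_j\xi_j\Bigr|
 \geq\frac1{\sqrt{2n}}\sum_{j\in J}|t_j\xi_j|.
\]
Integrating against $\mu_J$ and summing over $J$, we obtain
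\[
 n!\,|A+B|\geq\frac{1}{\sqrt{2n}}\,n\,\omega\,(n-1)!\,|P_{u^\perp}(A+B)|_{n-1},
\]
which gives the claim.
\end{proof}

\section{Counterexamples with unbounded ratio}\label{sec:lower}

\subsection{Lifting a vector configuration}
In this section we work in spaces $\R\times\R^k$ with $u=(1,0)$ and write $\ell=\ell_u$. Let $w=(w_j)_{j\in[M]}$ span $\R^k$. For $\varepsilon\in\{-1,1\}^M$ define
\[
 Z_\varepsilon(w)=\sum_j[0,(\varepsilon_j,w_j)],\qquad
 Z_{\mathrm{sym}}(w)=\frac12\sum_j\bigl([0,(1,w_j)]+[0,(-1,w_j)]\bigr).
\]
Both zonotopes project onto $\sum_j[0,w_j]$, and the second is symmetric about $u^\perp$. For $\#J=k+1$ let $\xi^J$ be the cofactor vector, supported on $J$, with entries $\xi^J_j=\sgn(j,J)\det w_{J\setminus j}$. By \eqref{eq:vol}, the average of $\ell(Z_\varepsilon(w))$ over all signs is
\begin{equation}\label{eq:L}
 L(w):=\E_\varepsilon\,\ell(Z_\varepsilon(w))
 =\frac{\sum_{\#J=k+1}\E_\varepsilon|\langle\varepsilon,\xi^J\rangle|}{\sum_{\#I=k}|\det w_I|}.
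\end{equation}
We also have
\begin{equation}\label{eq:sym}
 \ell(Z_{\mathrm{sym}}(w))=L(w)+\frac k2 .
\end{equation}
To see this, apply \eqref{eq:vol} to $Z_{\mathrm{sym}}(w)$. The sets of $k+1$ generators with distinct indices $j$ contribute the numerator in \eqref{eq:L}. For each $k$-set $I$, there are $k2^{k-1}$ sets of $k+1$ generators with index set $I$, and each contributes $2^{-k}|\det w_I|$. Sets with two repeated indices are linearly dependent.

\begin{remark}
A small example already shows that a projection can shorten the mean chord. If $w$ is the standard basis of $\R^4$, then \eqref{eq:sym} equals $2$. After projecting along $(1,1,1,1)$ it equals $\frac14\E|\varepsilon_1+\dots+\varepsilon_4|+\frac32=\frac{15}8$, so the ratio is $16/15$. This configuration is modeled on the spikes that Huh, Schr\"oter and Wang~\cite{HSW} use to produce positive correlation in matroids.
\end{remark}

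Call a simple graph $H$ on the vertex set $[D]$ \emph{admissible} if $D\geq160$ and either $H$ is complete, or $H$ is $4$-regular and its girth $g$ satisfies $3^{g+1}>D$. Let $\Delta$ be its degree, and label its edges by $[M]$, where $M=\Delta D/2\geq2D$. Given an orientation of $H$, we assign to an edge $j$ directed from $a$ to $b$ the vector
\begin{equation}\label{eq:w}
 w_j=2e_a+e_b\in\R^D .
\end{equation}
This is the usual linear representation of a gain graph~\cite{Z}.

\subsection{Long chords before projection}

\begin{lemma}\label{lem:long}
Every admissible graph has an orientation for which the vectors \eqref{eq:w} span $\R^D$ and $L(w)\geq M/72$.
\end{lemma}

\begin{proof}
Orient the edges independently and uniformly at random. We first prove that every set $J$ of $D+1$ edges satisfies
\begin{equation}\label{eq:dominant}
 \E\|\xi^J\|_\infty\geq\frac1{36}\,\E\|\xi^J\|_1 .
\end{equation}

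\emph{Step 1: The cofactors.}
If a graph $([D],I)$ has a component that is a tree (possibly a single vertex), then $w_I$ does not span $\R^D$. We may therefore assume that $([D],J)$ has no such component. Then one component has one more edge than it has vertices, and all the others are unicyclic. In the exceptional component, repeatedly delete a vertex of degree one together with its edge, and call what remains the core. If $j\in J$ is not in the core, then $([D],J\setminus j)$ has a tree component, so $\xi_j^J=0$.

The core is connected, has minimum degree at least two, and satisfies $\sum_a(\deg a-2)=2$. Its edges can thus be partitioned into at most three paths, possibly closed, whose interior vertices have degree two in the core. Fix one such path, with vertices $a_0,\dots,a_r$ and edges $j_1,\dots,j_r$, and write
\[
 w_{j_i}=\alpha_ie_{a_{i-1}}+\beta_ie_{a_i},\qquad(\alpha_i,\beta_i)\in\{(2,1),(1,2)\}.
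\]
Expand $\det w_{J\setminus j_s}$ along the rows of the deleted vertices, in the order of deletion, then along the rows $a_{s-1},\dots,a_1$, and then along the rows $a_s,\dots,a_{r-1}$. At each stage the row has a single nonzero entry. We obtain
\begin{equation}\label{eq:ps}
 |\xi^J_{j_s}|=\Theta\,p_s,\qquad p_s=\beta_1\cdots\beta_{s-1}\,\alpha_{s+1}\cdots\alpha_r,
\end{equation}
where $\Theta$ depends neither on $s$ nor on the orientations of $j_1,\dots,j_r$.

\emph{Step 2: A change of measure.}
Put $\pi_s=\beta_sp_s$, so that $\pi_i/\pi_{i-1}=\beta_i/\alpha_i$. Let $\Omega_s$ be the event that $\pi_s>\pi_i$ for all $i\in[r]\setminus\{s\}$. These events are disjoint. Under the probability measure with density $p_s/\E p_s$, the orientations remain independent. The edge $j_s$ is unbiased, while each of the events $\beta_i=2$ for $i<s$ and $\alpha_i=2$ for $i>s$ has probability $2/3$.

Consequently, as $i$ moves away from $s$ to the right and to the left, $\log_2\pi_i$ performs two independent walks with steps $\pm1$. Each step is downward with probability $2/3$, except for the first step to the left, which is downward with probability $1/2$. A walk whose steps are downward with probability $2/3$ never rises above its starting point with probability $1/2$. So under this measure $\Omega_s$ has probability at least $(\frac23\cdot\frac12)(\frac12\cdot\frac12)=\frac1{12}$. Therefore
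\[
 \E\max_sp_s\geq\sum_s\E\bigl[p_s\mathbf 1_{\Omega_s}\bigr]\geq\frac1{12}\sum_s\E p_s .
\]
Multiplying by $\E\Theta$, using \eqref{eq:ps} and summing over the at most three paths, we get \eqref{eq:dominant}.

\emph{Step 3: Choosing the orientation.}
The vectors $w_j$ span $\R^D$ with positive probability. Indeed, choose a connected unicyclic spanning subgraph in each component of $H$, and orient it so that each vertex has one outgoing edge. The corresponding $D\times D$ matrix has diagonal entries $2$ and a single further entry $1$ in each column, so it is invertible.

Sum \eqref{eq:dominant} over $J$. Orientations for which $w$ does not span contribute zero to both sides. Hence some orientation for which $w$ spans satisfies
\[
 \sum_J\|\xi^J\|_\infty\geq\frac1{36}\sum_J\|\xi^J\|_1=\frac{M-D}{36}\sum_{\#I=D}|\det w_I| .
\]
Finally, $\E_\varepsilon|\langle\varepsilon,\xi\rangle|\geq\|\xi\|_\infty$ by Jensen's inequality, and $M-D\geq M/2$. The lemma follows from \eqref{eq:L}.
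\end{proof}

\subsection{Short chords after projection}

\begin{lemma}\label{lem:short}
Let $H$ be an admissible graph with any orientation, and let $k=\lfloor D/160\rfloor$. There is a linear map $G:\R^D\to\R^k$ such that $Gw=(Gw_j)_j$ spans $\R^k$ and $L(Gw)\leq23M/\sqrt D$.
\end{lemma}

\begin{proof}
For a set $I$ of edges, let $V(I)$ be the Euclidean norm of $\bigwedge_{j\in I}w_j$, with $V(\emptyset)=1$. Put $\Sigma_s=\sum_{\#I=s}V(I)$. For $j\notin I$ let $\delta(I,j)$ be the distance from $w_j$ to the span of $w_I$. Then $V(I\cup j)=V(I)\delta(I,j)$ and $\delta(I,j)\leq\sqrt5$.

\emph{Step 1: A random set of $k$ edges.}
If $\#I=s<k$, then at most $2s\Delta\leq M/2$ edges have a vertex in common with an edge of $I$. Every other edge $j$ has $\delta(I,j)=\sqrt5$. Hence
\[
 (s+1)\Sigma_{s+1}\geq\frac{\sqrt5\,M}2\,\Sigma_s\qquad(0\leq s<k).
\]
In particular $\Sigma_k>0$. Choose a $k$-set $I$ with probability $V(I)/\Sigma_k$. For each set $F$ of $r\leq k$ edges,
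\begin{equation}\label{eq:inclusion}
 \PP(F\subset I)\leq\frac{5^{r/2}\,\Sigma_{k-r}}{\Sigma_k}\leq\Bigl(\frac{2k}M\Bigr)^r\leq(40\Delta)^{-r}.
\end{equation}

\emph{Step 2: The component of an additional edge.}
For $j\notin I$, let $C(I,j)$ consist of the edges of $I$ lying in the component of $I\cup j$ that contains $j$. Call $(I,j)$ \emph{good} if this component is a tree, and \emph{bad} otherwise. Both terms presuppose $j\notin I$. We claim that for each fixed $j$,
\begin{equation}\label{eq:goodbad}
 \PP\bigl((I,j)\text{ is bad}\bigr)\leq\frac1D,\qquad
 \E\bigl[\delta(I,j)^{-1};\ (I,j)\text{ is good}\bigr]\leq1.3 .
\end{equation}

We count the $r$-sets $F\not\ni j$ for which $F\cup j$ is connected. Take a spanning tree of $F\cup j$ containing $j$, and attach each remaining edge as a pendant edge at one of its ends. Root the result at a fixed end of $j$. This represents $F\cup j$ as the image of a rooted plane tree with $r+1$ edges under a homomorphism into $H$ that is prescribed on the first edge. The number of such trees is the Catalan number $\frac1{r+2}\binom{2r+2}{r+1}\leq4^r$, and each admits $\Delta^r$ such homomorphisms. By \eqref{eq:inclusion},
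\begin{equation}\label{eq:cluster}
 \PP\bigl(j\notin I,\ \#C(I,j)=r\bigr)\leq10^{-r}.
\end{equation}

If $H$ is $4$-regular of girth $g$, then a bad pair has $\#C(I,j)\geq g-1$. This has probability at most $12\cdot9^{-g}<108/D^2\leq1/D$. If $H$ is complete and $F\cup j$ contains a cycle, then the homomorphism is not injective. List the vertices of the tree so that the ends of the first edge come first and parents precede children. One of the last $r$ vertices has the same image as one of at most $r+1$ earlier vertices. This leaves at most $r(r+1)\Delta^{r-1}$ homomorphisms for each tree, so the probability of a bad pair is at most
\[
 \frac1{D-1}\sum_{r\geq1}r(r+1)10^{-r}<\frac{0.3}{D-1}\leq\frac1D .
\]

Now let $(I,j)$ be good and write $C=C(I,j)$. The vectors of the tree $C\cup j$ are linearly independent, as one sees by removing leaves. Their Gram determinant is thus a positive integer. They are also orthogonal to the vectors of $I\setminus C$. Hence
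\[
 \delta(I,j)=\frac{V(C\cup j)}{V(C)}\geq5^{-\#C/2}.
\]
By \eqref{eq:cluster}, the expectation in \eqref{eq:goodbad} is at most $\sum_{r\geq0}(\sqrt5/10)^r<1.3$. The claim is proved.

\emph{Step 3: Summing over sets of $k+1$ edges.}
Let $\#J=k+1$. Put $V_j=V(J\setminus j)$ and $\delta_j=\delta(J\setminus j,j)$, so that $V(J)=V_j\delta_j$ for $j\in J$. Let $J_0$ be the set of $j\in J$ for which $(J\setminus j,j)$ is good. The inequality of arithmetic and geometric means gives
\begin{align*}
 \Bigl(\sum_{j\in J}V_j^2\Bigr)^{1/2}
 &\leq V(J)\Bigl(\sum_{j\in J_0}\delta_j^{-2}\Bigr)^{1/2}+\sum_{j\in J\setminus J_0}V_j\\
 &\leq\frac{V(J)}{2\sqrt{k+1}}\Bigl(k+1+\sum_{j\in J_0}\delta_j^{-2}\Bigr)+\sum_{j\in J\setminus J_0}V_j\\
 &\leq\frac1{2\sqrt{k+1}}\Bigl(\sqrt5\sum_{j\in J}V_j+\sum_{j\in J_0}\frac{V_j}{\delta_j}\Bigr)+\sum_{j\in J\setminus J_0}V_j .
\end{align*}
Sum over $J$, and index the terms by the pairs $(I,j)$ with $I=J\setminus j$. From \eqref{eq:goodbad} and $k+1\geq D/160$ we obtain
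\begin{equation}\label{eq:T}
 \sum_{\#J=k+1}\Bigl(\sum_{j\in J}V(J\setminus j)^2\Bigr)^{1/2}
 \leq M\Sigma_k\Bigl(\frac{\sqrt5+1.3}{2\sqrt{k+1}}+\frac1D\Bigr)
 \leq\frac{23M}{\sqrt D}\,\Sigma_k .
\end{equation}

\emph{Step 4: A Gaussian projection.}
Let $G$ be a $k\times D$ matrix with independent standard Gaussian entries. By rotation invariance there is $\gamma>0$ such that
\[
 \E|\det(Gx_1,\dots,Gx_k)|=\gamma\,\|x_1\wedge\dots\wedge x_k\|
 \qquad(x_1,\dots,x_k\in\R^D).
\]
Thus the denominator in formula \eqref{eq:L} for $L(Gw)$ has expectation $\gamma\Sigma_k$. It is almost surely positive because $\Sigma_k>0$. In the numerator, $\langle\varepsilon,\xi^J\rangle$ is the image under $\bigwedge^kG$ of
\[
 \eta=\sum_{j\in J}\sgn(j,J)\,\varepsilon_j\bigwedge_{i\in J\setminus j}w_i .
\]
This is a $k$-vector in a space of dimension at most $k+1$, so it is decomposable. Therefore
\[
 \E_\varepsilon\E_G|\langle\varepsilon,\xi^J\rangle|=\gamma\,\E_\varepsilon\|\eta\|
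 \leq\gamma\Bigl(\sum_{j\in J}V(J\setminus j)^2\Bigr)^{1/2}.
\]
By \eqref{eq:T}, the expected numerator is at most $23M/\sqrt D$ times the expected denominator. Some $G$ with positive denominator then satisfies $L(Gw)\leq23M/\sqrt D$.
\end{proof}

\subsection{Failure of the projection inequalities}

\begin{prop}\label{prop:example}
Let $H$ be an admissible graph with $D$ vertices and $M$ edges. There are a full-dimensional zonotope $A\subset\R\times\R^D$ with $M$ generators and a cube $B\subset u^\perp$ of dimension less than $D$ such that
\[
 \ell(A)>\frac{\sqrt D}{1800}\,\ell(A+B).
\]
If $H$ is complete, one may instead take $A$ symmetric about $u^\perp$, with $2M$ generators.
\end{prop}

\begin{proof}
Take the orientation from Lemma~\ref{lem:long} and then the map $G$ from Lemma~\ref{lem:short}. Let $\widehat G(t,y)=(t,Gy)$. We first find $A$ with
\begin{equation}\label{eq:drop}
 \ell(A)>\frac{\sqrt D}{1800}\,\ell(\widehat GA).
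\end{equation}
Since $72\cdot23<1800$, the two lemmas give $L(w)>\frac{\sqrt D}{1800}L(Gw)$. As $\widehat GZ_\varepsilon(w)=Z_\varepsilon(Gw)$, inequality \eqref{eq:drop} holds for $A=Z_\varepsilon(w)$ with some choice of signs. If $H$ is complete, then $k/2\leq M/\sqrt D$. By \eqref{eq:sym}, the zonotope $A=Z_{\mathrm{sym}}(w)$ has $\ell(A)\geq M/72$ and $\ell(\widehat GA)\leq24M/\sqrt D$, so it also satisfies \eqref{eq:drop}. In both cases $\ell(A)>0$, that is, $A$ is full-dimensional.

Let $Q$ be a unit cube of the $(D-k)$-dimensional space $U=\{0\}\times\ker G\subset u^\perp$. As $t\to\infty$, formula \eqref{eq:vol} gives
\[
 \frac{|A+tQ|}{t^{D-k}}\to|P_{U^\perp}A|_{k+1},\qquad
 \frac{|P_{u^\perp}(A+tQ)|_D}{t^{D-k}}\to|P_{U^\perp\cap u^\perp}A|_k .
\]
The second limit is positive because $Gw$ spans $\R^k$. The map $\widehat G$ restricts to an isomorphism $U^\perp\to\R\times\R^k$ which multiplies these two volumes by the same factor. Hence $\ell(A+tQ)\to\ell(\widehat GA)$, and $B=tQ$ has the required property for large $t$.
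\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $\kappa(n,m)\geq1$, we may assume that $d\geq640$. A theorem of Erd\H{o}s and Sachs~\cite{ES} (see also~\cite{EJ}) states that for $\Delta,g\geq3$ there is a $\Delta$-regular graph of girth at least $g$ with at most $4\sum_{t=1}^{g-2}(\Delta-1)^t$ vertices. For $\Delta=4$ this number is less than $3^g$. Take $g=\lfloor\log_3(d/2)\rfloor$, and let $H$ be the disjoint union of as many copies of such a graph as fit on $d/2$ vertices. Its order satisfies $d/4<D\leq d/2<3^{g+1}$, so $H$ is admissible.

Proposition~\ref{prop:example} provides $A,B\subset\R^{D+1}$ with at most $3D$ generators in total. Replace them by $A\times[0,1]^{n-D-1}$ and $B\times\{0\}$. This changes neither $\ell(A)$ nor $\ell(A+B)$, and the number of generators is now at most $n+2D-1\leq m-1$. Thus $\kappa(n,m)\geq\sqrt D/1800\geq\sqrt d/4000$.
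\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(ii)}]
After a rotation, $u$ is the first coordinate vector. For $n\leq160$ take $A=B=[-1,1]^n$. For $n>160$ apply Proposition~\ref{prop:example} to the complete graph on $D=n-1$ vertices, and note that $\sqrt{n-1}/1800\geq\sqrt n/2000$. Adding a small multiple of $[-1,1]^n$ to $B$ makes it full-dimensional and preserves its symmetry and the strict inequality.
\end{proof}

\subsection{Failure of the surface-area inequality}

\begin{proof}[Proof of Corollary~\ref{cor:DCT}]
By Theorem~\ref{thm:upper}, for every $u\in\s^{n-1}$,
\[
 \frac{|P_{u^\perp}(A+B)|_{n-1}}{|A+B|}\leq\frac{5n}{\log n}\,\frac{|P_{u^\perp}A|_{n-1}}{|A|}.
\]
Integrating over $u$ and using Cauchy's surface-area formula, we get
\[
 \frac{|A+B|}{|\partial(A+B)|_{n-1}}\geq\frac{\log n}{5n}\,\frac{|A|}{|\partial A|_{n-1}}.
\]
Averaging this with the same inequality for $B$ proves the first assertion.

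For the second, take $A,B$ from Theorem~\ref{thm:sym}(ii), and let $T_\delta$ be the linear map that fixes $u^\perp$ pointwise and sends $u$ to $\delta u$. For a full-dimensional convex body $K$ we have $|T_\delta K|=\delta|K|$, while $|\partial(T_\delta K)|_{n-1}\to2|P_{u^\perp}K|_{n-1}$ as $\delta\downarrow0$. Hence
\[
 \frac2\delta\cdot\frac{|T_\delta K|}{|\partial(T_\delta K)|_{n-1}}\longrightarrow\ell_u(K).
\]
Applying this to $K=A$ and to $K=A+B$ shows that $T_\delta A$ and $T_\delta B$ have the required property for small $\delta>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGJV}
{\sc D.~Alonso-Guti\'errez, S.~Artstein-Avidan, B.~Gonz\'alez Merino, C.~H. Jim\'enez, and R.~Villa}, {\em Rogers--Shephard and local Loomis--Whitney type inequalities}, Math. Ann., 374 (2019), pp.~1719--1771.

\bibitem{ADS}
{\sc G.~Averkov, K.~von Dichter, and I.~Soprunov}, {\em On the log-submodularity for zonoids: from mixed volume inequalities to the hypercube}, 2026. arXiv:2608.14909.

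\bibitem{BM}
{\sc S.~Bobkov and M.~Madiman}, {\em Reverse Brunn--Minkowski and reverse entropy power inequalities for convex measures}, J. Funct. Anal., 262 (2012), pp.~3309--3339.

\bibitem{DCT}
{\sc A.~Dembo, T.~M. Cover, and J.~A. Thomas}, {\em Information-theoretic inequalities}, IEEE Trans. Inform. Theory, 37 (1991), pp.~1501--1518.

\bibitem{ES}
{\sc P.~Erd\H{o}s and H.~Sachs}, {\em Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe, 12 (1963), pp.~251--257.

\bibitem{EJ}
{\sc G.~Exoo and R.~Jajcay}, {\em Dynamic cage survey}, Electron. J. Combin., Dynamic Survey DS16 (2013).

\bibitem{FGM}
{\sc M.~Fradelizi, A.~Giannopoulos, and M.~Meyer}, {\em Some inequalities about mixed volumes}, Israel J. Math., 135 (2003), pp.~157--179.

\bibitem{FHMNWZ}
{\sc M.~Fradelizi, A.~Hubard, A.~Manui, C.~S. Ndiaye, S.~Wang, and A.~Zvavitch}, {\em Volume and projection inequalities I: Zonoids and Courtade's conjecture}, 2026. arXiv:2608.12681.

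\bibitem{FMMZ}
{\sc M.~Fradelizi, M.~Madiman, M.~Meyer, and A.~Zvavitch}, {\em On the volume of the Minkowski sum of zonoids}, J. Funct. Anal., 286 (2024), Paper No.~110247.

\bibitem{FMZ}
{\sc M.~Fradelizi, M.~Madiman, and A.~Zvavitch}, {\em Sumset estimates in convex geometry}, Int. Math. Res. Not. IMRN, (2024), pp.~11426--11454.

\bibitem{FMNZ}
{\sc M.~Fradelizi, A.~Manui, C.~S. Ndiaye, and A.~Zvavitch}, {\em Volume and projection inequalities II: Determinants and $L_p$-sums}, 2026. arXiv:2608.24081.

\bibitem{HSW}
{\sc J.~Huh, B.~Schr\"oter, and B.~Wang}, {\em Correlation bounds for fields and matroids}, J. Eur. Math. Soc., 24 (2022), pp.~1335--1351.

\bibitem{Schneider}
{\sc R.~Schneider}, {\em Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, Cambridge, second expanded~ed., 2014.

\bibitem{S}
{\sc R.~Skorupinski}, {\em Zonoid volumes are not log-submodular}, 2026. arXiv:2608.07702.

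\bibitem{Szarek}
{\sc S.~J. Szarek}, {\em On the best constants in the Khinchin inequality}, Studia Math., 58 (1976), pp.~197--208.

\bibitem{Z}
{\sc T.~Zaslavsky}, {\em Biased graphs IV: Geometrical realizations}, J. Combin. Theory Ser. B, 89 (2003), pp.~231--297.

\end{thebibliography}

\end{document}
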